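\documentclass[reqno]{amsart}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bb{\mathbf{b}}
\def\cC{\mathcal{C}}
\def\hM{\widehat{M}}

\begin{document}

\title{A short proof of the hyperbolicity of asymmetric lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymmetric lemon is the convex table common to two overlapping disks of radii $r<R$.
Jin and Zhang \cite{JZ} showed that its billiard map is hyperbolic if the smaller circle
contributes a major arc to the boundary and $R$ exceeds an explicit threshold, which is at least $1773.7r$.
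We give a short proof of their theorem under the weaker assumption
$R\ge\max\{20r,\,7r/\cos\phi_\ast\}$, where $2\phi_\ast$ is the angle of the arc removed from the smaller circle.
\end{abstract}

\maketitle

\section{Introduction}

A {\it billiard} is the motion of a point that travels along straight lines in a planar table
and is reflected specularly at the boundary.
It is called {\it hyperbolic} when almost every orbit has a positive Lyapunov exponent.

Sina\v{\i} \cite{Si70} obtained hyperbolicity from dispersing walls, and
Bunimovich \cite{Bu74,Bu79} found that focusing walls can produce it too.
One of his examples is the table bounded by a major arc of a circle and its chord.
The general theory of this {\it defocusing} effect, developed further by Wojtkowski \cite{Woj86},
Markarian \cite{Ma88} and Donnay \cite{Do91}, asks that each focusing wall be far from the others.
For a circular wall, the usual requirement is that the table contain the whole disk.

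The intersection of two disks is at the other extreme, since each disk contains the table.
Such {\it lemon} tables were considered by Heller and Tomsovic \cite{HeTo} for equal radii,
and by Chen, Mohr, Zhang and Zhang \cite{CMZZ} for unequal radii.
We use the following parameters.
Fix $\phi_\ast\in(0,\pi/2)$ and $R>r$. Let $D_r$ be the disk of radius $r$ about $O_r=(0,0)$,
and let $D_R$ be the disk of radius $R$ about $O_R=(-b,0)$, where
\begin{align}\label{distance}
b=\sqrt{R^2-r^2\sin^2\phi_\ast}-r\cos\phi_\ast .
\end{align}
The table $Q(\phi_\ast,R)=D_r\cap D_R$ has corners at $A,B=(r\cos\phi_\ast,\pm r\sin\phi_\ast)$.
It is bounded by a major arc $\Gamma_r\subset\partial D_r$ and a minor arc $\Gamma_R\subset\partial D_R$;
see Fig.~\ref{table}. As $R\to\infty$ it tends to Bunimovich's table.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.05]
\draw[very thick] (60:2) arc (60:300:2);
\draw[very thick] (-60:2) arc (-25.66:25.66:4);
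\draw[dashed] (60:2) -- (-60:2);
\fill (60:2) circle(.05) node[above right]{$A$};
\fill (-60:2) circle(.05) node[below right]{$B$};
\coordinate (Or) at (0,0);
\coordinate (OR) at (-2.606,0);
\coordinate (P) at (-1.286,-1.532);
\coordinate (PP) at (1.379,-0.349);
\coordinate (Hr) at (0.357,-0.803);
\coordinate (HR) at (-1.820,-1.769);
\draw[gray,->] (OR) -- (-0.06,0);
\node[above] at (-1.2,0) {$\bb$};
\draw[gray,dashed] (Or) -- (Hr) (OR) -- (HR) -- (P);
\draw[blue,thick,->] (P) -- (PP);
\fill (Or) circle(.04) node[above]{$O_r$};
\fill (OR) circle(.04) node[above]{$O_R$};
\fill (Hr) circle(.04) node[below]{$H_r$};
\fill (HR) circle(.04) node[below]{$H_R$};
\fill (P) circle(.04) node[above]{$P$};
\node at (130:2.35) {$\Gamma_r$};
\node at (1.75,0.6) {$\Gamma_R$};
\end{tikzpicture}
\caption{The table and a flight from $\Gamma_r$ to $\Gamma_R$.
The points $H_r$ and $H_R$ are the projections of the two centers onto the line of the flight.}
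\label{table}
\end{figure}

Bunimovich, Zhang and Zhang \cite{BZZ} used continued fractions to prove that $Q(\phi_\ast,R)$
is hyperbolic for $\phi_\ast<\pi/6$ and large $R$.
Jin and Zhang \cite[Theorem 1.1]{JZ} then proved hyperbolicity for every $\phi_\ast\in(0,\pi/2)$ and
\begin{align}\label{JZbound}
R\ge\max\Big\{\frac{14.6r}{\min\{\phi_\ast,\frac{\pi}{2}-\phi_\ast\}\sin\phi_\ast},\
\frac{147r}{\sin^2\phi_\ast},\ 1773.7r\Big\}.
\end{align}
More recently, Fan and Hasselblatt \cite{FH1} obtained a uniformly hyperbolic return map
for almost every $\phi_\ast<\arctan\frac13$ and much larger $R$, as a step toward ergodicity \cite{FH2}.
Grigo \cite{Gr} showed that stable periodic orbits can appear when $\Gamma_R$ is replaced
by a noncircular convex arc of arbitrarily small curvature.
As far as we know, the proof in \cite{JZ} is the only one that covers every $\phi_\ast$.
We give a much shorter one, which also lowers the threshold.

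\begin{thm}\label{mainthm}
If $\phi_\ast\in(0,\pi/2)$ and $R\ge\max\big\{20r,\ \frac{7r}{\cos\phi_\ast}\big\}$,
then the billiard map of $Q(\phi_\ast,R)$ is hyperbolic.
In particular, it is hyperbolic whenever \eqref{JZbound} holds.
\end{thm}

The second assertion follows from the first. Indeed, $\frac\pi2-\phi_\ast\le\cot\phi_\ast$,
so the first entry in \eqref{JZbound} is at least $14.6r/\cos\phi_\ast$.
Unlike \eqref{JZbound}, our threshold stays bounded as $\phi_\ast\to0$:
the condition $R\ge 20r$ suffices for all $\phi_\ast\le 69^\circ$.

As in \cite{JZ}, we exhibit invariant cones and apply Wojtkowski's criterion \cite{Woj85}.
The saving comes from the choice of cones.
Consider a flight from one arc to the other. The two disks cut two chords from its line.
Let $d_r,d_R$ be their half-lengths and $\ell$ the distance between their midpoints $H_r,H_R$.
For a flight leaving $\Gamma_r$, our cone consists of the beams that focus
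before $H_r$, at distance at most
\[
e=\tfrac13(\ell+d_R)
\]
from it. With this width, the passage along $\Gamma_R$ reduces to one quadratic inequality in which
$d_r$ does not appear. For the passage along $\Gamma_r$, the triangle inequality $d_r\le 3e$ suffices
when there are at least three reflections, and fewer reflections force one of the adjacent widths to be large.

\begin{remark}
The proof in \cite{JZ} keeps the cone constant and adapts the return section.
It locates the orbits that are nearly tangent to $\Gamma_R$, with explicit error terms,
and then determines the signs of four matrix entries separately for one, two, and more than two
reflections on $\Gamma_R$. These steps are not needed here, and no result of \cite{BZZ,JZ} is used.
\end{remark}

\begin{remark}
Several ingredients come from earlier work.
Describing cones by intervals of focal points is the method of \cite{Woj86,Do91}.
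A series of reflections on one circle is collapsed to a single step in \cite[\S 3]{BZZ},
following \cite[\S 8.7]{CM06}.
We do this in the classical coordinates on the space of lines \cite{Ta05};
the distances from a line to the two centers of a lemon also appear in \cite{JZ2}.
The factor $\frac13$ was suggested by \cite{JZ}, where adding one reflection on $\Gamma_r$ at each end of
a nearly tangent segment amounts to narrowing a focal interval from $d_r$ to $d_r/3$.
What we add is the width $e$ and the two geometric lemmas that go with it, Lemmas \ref{large} and \ref{small}.
\end{remark}

\section{Preliminaries}\label{prelim}

We fix notation and compute the derivative of the billiard map.
Background on billiards can be found in \cite{CM06}.

\subsection{The table}
From now on we scale so that $r=1$, keeping the letter $r$ as a label, and we assume
$R\ge\max\{20,7/\cos\phi_\ast\}$. Put $\bb=O_r-O_R=(b,0)$.
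The triangle $O_RO_rA$ gives $b>R-1$, and \eqref{distance} gives $b<R$.
Our assumption on $R$ will be used only through
\begin{align}\label{hyp}
R-1\ge 0.95R \qquad\text{and}\qquad b\cos\phi_\ast>6 .
\end{align}
We regard both arcs as open. Then $\Gamma_r$ lies strictly to the left of the vertical line $AB$,
and $\Gamma_R$ lies strictly to its right.

\subsection{The phase space and the billiard map}
The phase space is $M=M_r\sqcup M_R$. For $\rho\in\{r,R\}$, a point $x\in M_\rho$ consists of
a base point $P(x)\in\Gamma_\rho$ and an inward unit vector $v(x)$.
Its coordinates are the polar angle $\phi$ of $P(x)$ about $O_\rho$ and the angle $\theta\in(0,\pi)$
from the counterclockwise tangent to $v(x)$.
The billiard map $F$ sends $x$ to the state just after the next reflection, and we call the segment from
$P(x)$ to $P(Fx)$ the {\it flight} of $x$.

The map $F$ preserves the probability measure $\mu$ proportional to $\rho\sin\theta\,d\phi\,d\theta$,
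almost every orbit avoids the corners, and $\log^+\|DF^{\pm1}\|$ is integrable \cite[Chapters 2 and 3]{CM06}.
So the Lyapunov exponent $\chi(x)=\lim_{k\to\infty}\frac1k\log\|D_xF^k\|$ exists almost everywhere.
Hyperbolicity means that $\chi>0$ almost everywhere.

Let $M'$ be the set of points whose full orbit avoids the corners and has $\theta/\pi$ irrational at every reflection.
It is invariant and has full measure.
Consecutive reflections on one arc follow the rotation $\phi\mapsto\phi+2\theta$,
and the orbits of an irrational rotation are dense in the circle.
Hence every orbit in $M'$ changes arcs infinitely often, in both directions of time.

\subsection{Focal coordinates}
For $x\in M$ write $v(x)=(-\sin\alpha,\cos\alpha)$. For each $\rho\in\{r,R\}$, let
\[
h_\rho(x)=\big\langle P(x)-O_\rho,\,(\cos\alpha,\sin\alpha)\big\rangle,
\qquad d_\rho(x)=\sqrt{\rho^2-h_\rho(x)^2}.
\]
These are the signed distance from $O_\rho$ to the line of the flight, and the half-length of the chord that
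$D_\rho$ cuts from this line.
On $M_\rho$ we have $(\alpha,h_\rho)=(\phi+\theta,\rho\cos\theta)$, and everywhere
\begin{align}\label{hRhr}
h_R=h_r+b\cos\alpha .
\end{align}
Thus both $(\alpha,h_r)$ and $(\alpha,h_R)$ are local coordinates on $M$.
If a nonzero vector $\xi\in T_xM$ has components $(\delta\alpha,\delta h_\rho)$, we set
\[
s_\rho(\xi)=\frac{\delta h_\rho}{\delta\alpha}\in\bR\cup\{\infty\}.
\]
Geometrically, $s_\rho(\xi)$ is the position of the focal point of the infinitesimal beam $\xi$,
measured in the direction $v(x)$ from the midpoint of the chord of $D_\rho$.
We use the conventions $1/0=\infty$, $1/\infty=0$ and $\infty+t=\infty$ for $t\in\bR$.

\begin{lem}\label{optics}
Let $x\in M'$ and $0\ne\xi\in T_xM$. Then
\begin{align}\label{shift}
s_R(\xi)=s_r(\xi)+\langle\bb,v(x)\rangle .
\end{align}
If $Fx\in M_\rho$ and $\nu$ is the outward unit normal at $P(Fx)$, then $d_\rho(Fx)=d_\rho(x)$ and
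\begin{align}
v(x)-v(Fx)&=\frac{2d_\rho(x)}{\rho}\,\nu, \label{reflect}\\
\frac{1}{s_\rho(DF\,\xi)}&=\frac{1}{s_\rho(\xi)}-\frac{2}{d_\rho(x)}. \label{mirror}
\end{align}
\end{lem}

\begin{proof}
Differentiating \eqref{hRhr} gives \eqref{shift}, since $\langle\bb,v(x)\rangle=-b\sin\alpha$.
Now write $Fx=(\phi,\theta)$, so that $\nu=(\cos\phi,\sin\phi)$. The law of reflection says that
\[
\alpha(x)=\phi-\theta,\qquad \alpha(Fx)=\phi+\theta,\qquad h_\rho(x)=h_\rho(Fx)=\rho\cos\theta .
\]
Hence $d_\rho(x)=d_\rho(Fx)=\rho\sin\theta$, and \eqref{reflect} follows.
Since $\delta h_\rho=-d_\rho\,\delta\theta$, the derivative $DF$ sends $(\delta\alpha,\delta h_\rho)$ to
$(\delta\alpha-2\,\delta h_\rho/d_\rho,\ \delta h_\rho)$. This gives \eqref{mirror}.
\end{proof}

\subsection{The cone criterion}
A {\it cone} in $T_xM$ is a union of lines through the origin that form a closed arc of the projective line,
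neither a point nor the whole projective line. We use the following classical result.

\begin{thm}[Wojtkowski \cite{Woj85,Woj86}]\label{criterion}
Let $\cC(x)\subset T_xM$ be a measurable family of cones, defined almost everywhere.
Suppose that, for almost every $x$, we have $D_xF\,\cC(x)\subset\cC(Fx)$, and there is $k\ge1$ such that
$D_xF^k$ maps $\cC(x)\setminus\{0\}$ into the interior of $\cC(F^kx)$.
Then $\chi>0$ almost everywhere.
\end{thm}

\section{Invariant cones and hyperbolicity}\label{cones}

In this section we define the cones, state their invariance, and deduce Theorem \ref{mainthm}.

\subsection{Crossings}
Call $x\in M'$ a {\it crossing} if its flight joins the two different arcs.
Such a flight crosses the line $AB$. So $\langle\bb,v(x)\rangle$ is positive if the flight leaves $\Gamma_r$,
and negative if it leaves $\Gamma_R$. For a crossing $x$, set
\begin{align}\label{width}
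\ell(x)=|\langle\bb,v(x)\rangle|,\qquad e(x)=\frac{\ell(x)+d_R(x)}{3}>0 .
\end{align}
The midpoints $H_r,H_R$ of the two chords are the projections of $O_r,O_R$ onto the line of the flight,
so $|H_rH_R|=\ell(x)$.
Let $P$ be the endpoint of the flight on $\Gamma_r$, as in Fig.~\ref{table}.
Then $|PH_r|=d_r(x)$, and $|PH_R|\le d_R(x)$ because $P\in D_R$. The triangle inequality gives
\begin{align}\label{triangle}
d_r(x)\le 3e(x).
\end{align}

\subsection{The first return}\label{return}
Let $\hM$ be the set of crossings that leave $\Gamma_r$.
The orbit of a point $x_0\in\hM$ makes $m\ge1$ reflections on $\Gamma_R$ and then $n\ge1$ reflections on $\Gamma_r$,
so that its next two crossings are
\[
x_1=F^mx_0\in M_R\qquad\text{and}\qquad x_2=F^nx_1\in\hM .
\]
Write $\ell_i=\ell(x_i)$ and $e_i=e(x_i)$ for $i=0,1,2$. By Lemma \ref{optics} we may also write
\[
d_R=d_R(x_0)=d_R(x_1),\qquad d_r=d_r(x_1)=d_r(x_2).
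\]
For a nonzero vector $\xi_0\in T_{x_0}M$, let $\xi_1=DF^m\xi_0$ and $\xi_2=DF^n\xi_1$.
Iterating \eqref{mirror}, we get
\begin{align}\label{runs}
\frac{1}{s_R(\xi_1)}=\frac{1}{s_R(\xi_0)}-\frac{2m}{d_R},
\qquad
\frac{1}{s_r(\xi_2)}=\frac{1}{s_r(\xi_1)}-\frac{2n}{d_r}.
\end{align}
This notation is kept for the rest of the paper.

\subsection{The cones}

\begin{definition}
For $x\in\hM$, let $\cC(x)$ consist of $0$ and the vectors $\xi\in T_xM$ with $-e(x)\le s_r(\xi)\le0$.
\end{definition}

The next proposition shows that the first return maps these cones strictly into one another.
Its two parts are proved in Sections \ref{onR} and \ref{onr}.

\begin{pro}\label{main}
For every $x_0\in\hM$ and every nonzero $\xi_0\in T_{x_0}M$:
\begin{enumerate}
\item if $s_r(\xi_0)\in[-e_0,0]$, then $s_r(\xi_1)\notin[0,e_1]$;
\item if $s_r(\xi_1)\notin[0,e_1]$, then $s_r(\xi_2)\in(-e_2,0)$.
\end{enumerate}
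\end{pro}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $x\in M'$, let $k\ge0$ be the least integer with $F^{-k}x\in\hM$, and put $\cC(x)=DF^k\,\cC(F^{-k}x)$.
This extends the cones measurably from $\hM$ to $M'$.
If $Fx\notin\hM$, then $DF\,\cC(x)=\cC(Fx)$ by construction.
If $Fx\in\hM$, then Proposition \ref{main}, applied to $x_0=F^{-k}x$, shows that
$DF$ maps $\cC(x)\setminus\{0\}$ into the interior of $\cC(Fx)$.
Every forward orbit in $M'$ returns to $\hM$, so Theorem \ref{criterion} gives $\chi>0$ almost everywhere.
\end{proof}

\section{Orbit segments with reflections on $\Gamma_R$}\label{onR}

Here we prove the first part of Proposition \ref{main}. We measure lengths in units of $d_R$, and put
$a_i=\ell_i/d_R$ for $i=0,1$.

\begin{lem}\label{large}
We have $1.9m\le a_0+a_1<2m$. If $m\ge2$, then also $a_0>0.95$ and $a_1>0.95$.
\end{lem}

\begin{proof}
For $0\le k\le m$ let $P_k=P(F^kx_0)$, $v_k=v(F^kx_0)$ and $w_k=\langle\bb,v_k\rangle/d_R$.
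Then $w_0=a_0$ and $w_m=-a_1$.
For $1\le k\le m$, the outward normal $\nu_k$ at $P_k\in\Gamma_R$ satisfies $\bb=R\nu_k-P_k$.
Since $|P_k|\le1$, it follows from \eqref{hyp} that
\[
0.95R\le R-1\le\langle\bb,\nu_k\rangle\le b<R .
\]
By \eqref{reflect} we have $w_{k-1}-w_k=2\langle\bb,\nu_k\rangle/R$, and therefore
\begin{align}\label{steps}
1.9\le w_{k-1}-w_k<2,\qquad 1\le k\le m .
\end{align}
Summing over $k$ proves the first claim.

Suppose $m\ge2$. The chord of $D_R$ from $P_1-2d_Rv_0$ to $P_1$ runs from left to right and contains $P_0\in\Gamma_r$.
So $P_1-2d_Rv_0$ lies to the left of $AB$, whereas $P_1+2d_Rv_1=P_2\in\Gamma_R$ lies to the right.
Hence $w_0+w_1>0$, and \eqref{steps} gives $2w_0>1.9$.
In the same way, $P_m+2d_Rv_m$ lies to the left of $AB$ and $P_m-2d_Rv_{m-1}=P_{m-1}$ lies to the right.
Hence $w_{m-1}+w_m<0$, and \eqref{steps} gives $-2w_m>1.9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(1)]
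Assume, for a contradiction, that $s_r(\xi_0)\in[-e_0,0]$ and $s_r(\xi_1)\in[0,e_1]$. Using \eqref{shift}, set
\[
u_0=\frac{s_R(\xi_0)}{d_R}=\frac{\ell_0+s_r(\xi_0)}{d_R},\qquad
u_1=-\frac{s_R(\xi_1)}{d_R}=\frac{\ell_1-s_r(\xi_1)}{d_R},\qquad S=u_0+u_1 .
\]
Since $e_i/d_R=(a_i+1)/3$, our assumption means that
\begin{align}\label{range}
\frac{2a_i-1}{3}\le u_i\le a_i,\qquad i=0,1 .
\end{align}
The first equation in \eqref{runs} says that either $u_0=u_1=0$ or $1/u_0+1/u_1=2m$. In both cases
\begin{align}\label{lens}
S=2m\,u_0u_1 .
\end{align}

\noindent{\bf Case 1.} $m=1$. Lemma \ref{large} and \eqref{range} give $0<S<2$. Then
$2u_0u_1\le S^2/2<S$, contrary to \eqref{lens}.

\smallskip
\noindent{\bf Case 2.} $m\ge2$. Lemma \ref{large} and \eqref{range} give $u_0,u_1>0.3$ and
$S\ge(2\cdot3.8-2)/3>1.8$. Expanding $(u_0-0.3)(u_1-0.3)>0$, we find
\[
2m\,u_0u_1\ge4u_0u_1>1.2S-0.36>S,
\]
again contrary to \eqref{lens}.
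\end{proof}

\section{Orbit segments with reflections on $\Gamma_r$}\label{onr}

It remains to prove the second part of Proposition \ref{main}. We need one inequality.

\begin{lem}\label{small}
We have $\dfrac{d_r}{e_1}+\dfrac{d_r}{e_2}\le 2n$.
\end{lem}

\begin{proof}
By \eqref{triangle}, each of the two terms is at most $3$. This settles the case $n\ge3$.

Suppose $n\le2$. The particle arrives on $\Gamma_r$ moving to the left and departs moving to the right.
By \eqref{reflect}, a reflection can increase the horizontal velocity only where the outward normal points to the left.
So one of the $n$ reflection points has negative abscissa.
As $n\le2$, this point is an endpoint of the flight of $x_i$ for some $i\in\{1,2\}$, and for both values of $i$ if $n=1$.
The other endpoint of that flight lies on $\Gamma_R$, where the abscissa exceeds $\cos\phi_\ast$.
The flight has length at most $2$, so the horizontal component of $v(x_i)$ exceeds $\frac12\cos\phi_\ast$ in absolute value.
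By \eqref{hyp},
\[
e_i>\frac{\ell_i}{3}>\frac{b\cos\phi_\ast}{6}>1\ge d_r .
\]
Thus the sum is at most $1+3$ if $n=2$, and at most $1+1$ if $n=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(2)]
If $s_r(\xi_1)\notin[0,e_1]$, then $1/s_r(\xi_1)$ is a real number less than $1/e_1$.
This includes the case $s_r(\xi_1)=\infty$. By \eqref{runs} and Lemma \ref{small}, the number $1/s_r(\xi_2)$ is also real, and
\[
\frac{1}{s_r(\xi_2)}<\frac{1}{e_1}-\frac{2n}{d_r}\le-\frac{1}{e_2}.
\]
Hence $-e_2<s_r(\xi_2)<0$.
\end{proof}

\begin{remark}
We have not optimized the constants. The bound $R\ge20r$ enters only in Lemma \ref{large},
and the bound $R\ge7r/\cos\phi_\ast$ only in Lemma \ref{small}.
It is conjectured in \cite{BZZ} that, when $\Gamma_r$ is a major arc, hyperbolicity holds
as soon as $O_R$ lies outside the table. Theorem \ref{mainthm} does not cover that whole range.
\end{remark}

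\end{document}
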